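\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,inner=2.8cm,outer=2.5cm,top=2.8cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of quasi-polynomiality]{A short proof of quasi-polynomiality for monotone and strictly monotone orbifold Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

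\begin{abstract}
We give a short proof of the theorem of Kramer, Lewa\'nski, and Shadrin that monotone and strictly monotone orbifold Hurwitz numbers are quasi-polynomial of degree $3g-3+n$. Polynomiality in a single part of the ramification profile comes from the finite difference rule for factorial powers. Everything else is reduced to the case $n=1$ by positivity: two inequalities, obtained by appending a pair of transpositions to a factorization, give polynomiality in all the parts and place the degree within $1/2$ of $3g-3+n$. The proof also covers the usual orbifold Hurwitz numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the dependence of orbifold Hurwitz numbers on the ramification profile. These numbers count the ways to pass from a product of disjoint $r$-cycles to a permutation of cycle type $\vec\mu=(\mu_1,\dots,\mu_n)$ by multiplying with transpositions. According to the ordering condition imposed on the transpositions, one obtains the monotone, the strictly monotone, and the usual numbers $h^{\circ,r,\leq}_{g;\vec\mu}$, $h^{\circ,r,<}_{g;\vec\mu}$, and $h^{\circ,r}_{g;\vec\mu}$. The strictly monotone ones also count $r$-hypermaps, a class of Grothendieck's dessins d'enfants.

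Write $a=r[a]+\langle a\rangle$, $0\leq\langle a\rangle<r$, for division with remainder. Kramer, Lewa\'nski, and Shadrin~\cite{KLS} proved that for $2g-2+n>0$
\begin{align*}
h^{\circ,r,\leq}_{g;\vec\mu}&=P_{\leq}^{\langle\vec\mu\rangle}(\mu_1,\dots,\mu_n)\prod_{i=1}^n\binom{\mu_i+[\mu_i]}{\mu_i},\\
h^{\circ,r,<}_{g;\vec\mu}&=P_{<}^{\langle\vec\mu\rangle}(\mu_1,\dots,\mu_n)\prod_{i=1}^n\binom{\mu_i-1}{[\mu_i]},
\end{align*}
with polynomials of degree $3g-3+n$ that depend only on $g$, $r$, and the remainders $\langle\vec\mu\rangle=(\langle\mu_1\rangle,\dots,\langle\mu_n\rangle)$. This property, called quasi-polynomiality, had been conjectured by Do and Karev~\cite{DoKarev} and by Do and Manescu~\cite{DoManescu}. We give a short proof of it, including the exact value of the degree. The only tools taken from the literature are classical: the formulae of Frobenius and Jucys, and the basic rules of the semi-infinite wedge formalism.

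\subsection{Proofs of quasi-polynomiality}
For the usual numbers, quasi-polynomiality is a consequence of the formulae of~\cite{ELSV,JPT}, and for the monotone numbers with $r=1$ it is due to Goulden, Guay-Paquet, and Novak~\cite{GGN}. We know of two approaches to the theorem above for general $r$.

The first is that of~\cite{KLS}, which builds on~\cite{OP2,DKOSS,DLPS}. The Hurwitz numbers are written as correlators of $\cA$-operators, which are expanded with the help of Stirling numbers. The correlators turn out to be rational in $\mu_1$. Their residues are identified with correlators of the inverse operators and cancelled by inclusion-exclusion, and the degree is then counted term by term. For the use of such operators in other Hurwitz problems see~\cite{KLPS,BDKLM,WY}.

The second goes through the topological recursion. In the strictly monotone case the recursion is proved in~\cite{DOPS}, and in the monotone case it was first obtained in~\cite{KPS}, building on~\cite{KLS}. Proofs that cover both cases and do not presuppose quasi-polynomiality are given in~\cite{BDKS}, by an analysis of the poles of closed formulae for the $n$-point functions, and in~\cite{ABDKS}, by means of the $x-y$ duality. A recent instance of the passage from the recursion to quasi-polynomiality is~\cite[theorem~8.1]{HK}. This approach yields much more than quasi-polynomiality, but it needs sums over graphs and loop equations on a spectral curve.

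Our main observation is that no degree has to be tracked for $n\geq2$, because Hurwitz numbers are non-negative and degrees are integers. Appending two transpositions to a factorization either cuts a cycle or joins two cycles. Comparing growth rates, we find that the degree $D_{g,n}$ satisfies
\[
D_{g,n-1}+\tfrac12\ \leq\ D_{g,n}\ \leq\ D_{g+1,n-1}-\tfrac32,
\]
so that $D_{g,1}=3g-2$ forces $D_{g,n}=3g-3+n$. The same comparison supplies the uniform bound needed to pass from polynomiality in each variable to polynomiality in all of them. The underlying operations are familiar from Tutte's equation~\cite{Tutte} and the cut-and-join equation~\cite{GJ}, but we have not seen them used in this way.

Besides the case $n=1$, this leaves only polynomiality in $\mu_1$, with no control of the degree. Here we keep the idea of~\cite{OP2,KLS} of conjugating a bosonic operator and looking at negative values of $\mu_1$, and we write the conjugation with finite differences, as in~\cite{KLPS}. The classical rule for the difference of a factorial power then gives a single formula, valid for both kinds of monotonicity and for both signs of $\mu_1$. We apply it to the logarithmic derivative of the partition function. As a result, Stirling numbers, inverse operators, residues, and inclusion-exclusion all disappear from the proof.

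\subsection{Organization of the paper}
Sections~\ref{sec:wedge} and~\ref{sec:diff} collect what we need about the semi-infinite wedge space and finite differences. In section~\ref{sec:A} we define the Hurwitz numbers and compute the $\cA$-operators. Section~\ref{sec:poly} contains the main theorem, its proof, and the changes required for the usual orbifold Hurwitz numbers. Appendix~\ref{sec:unstable} deals with $(g,n)=(0,2)$.

\section{Semi-infinite wedge formalism}\label{sec:wedge}

The material of this section is standard, see~\cite[section~2]{OP1} or~\cite{Joh}. We grade the ring $\Q[p_1,p_2,\dots]$ by $\deg p_k=k$, write $\partial_k=\partial/\partial p_k$, and identify the Schur function $s_\lambda$ with the wedge product
\[
\underline{\lambda_1-\tfrac12}\wedge\underline{\lambda_2-\tfrac32}\wedge\cdots.
\]
The vacuum is $s_\emptyset=1$. For half-integers $i\neq j$, the operator $E_{i,j}$ replaces the factor $\underline{j}$ by $\underline{i}$, and gives zero if there is no such factor. The operator $E_{j,j}$ multiplies $s_\lambda$ by the number of factors $\underline j$ in $s_\lambda$ minus their number in the vacuum.

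\begin{definition}
For $k\in\Z$ and a polynomial $f(y)$, put
\[
\cE_k(f)\coloneqq\sum_{j\in\Z+\frac12}f\big(j-\tfrac k2\big)E_{j-k,j},\qquad \alpha_k\coloneqq\cE_k(1).
\]
For $k\geq0$, let $I_k$ be the $k$-element set $\{-\frac{k-1}2,-\frac{k-3}{2},\dots,\frac{k-1}2\}$.
\end{definition}

We use three properties of these operators. Recall that the content of a box of a Young diagram is its column number minus its row number.
\begin{enumerate}
\item[i)] For $k>0$ we have $\alpha_k=k\partial_k$, and $\alpha_{-k}$ is the multiplication by $p_k$.
\item[ii)] For $k\neq0$, the vector $E_{j-k,j}s_\lambda$ is either zero or $\pm s_{\tilde\lambda}$, where $\tilde\lambda$ is obtained from $\lambda$ by removing (if $k>0$) or adding (if $k<0$) boxes with the contents $j-\frac k2+c$, $c\in I_{|k|}$. In particular, $\cE_k(f)$ is homogeneous of degree $-k$. It annihilates the vacuum for $k\geq0$.
\item[iii)] For $r\geq1$ and $k\in\Z$,
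\[
[\cE_k(f),\alpha_{-r}]=\cE_{k-r}\big(f(y+\tfrac r2)-f(y-\tfrac r2)\big)+\delta_{k,r}\sum_{c\in I_r}f(c).
\]
\end{enumerate}
All operators are extended to formal power series in the $p_k$ and in one more variable $u$, and $f$ is allowed to lie in $\Q[y][[u]]$.

\section{Finite differences and factorial powers}\label{sec:diff}

From now on we fix $r\geq1$ and a sign $\eps$, equal to $-1$ in the monotone case and to $+1$ in the strictly monotone case.

\subsection{Finite differences}
Define a difference operator and an averaging operator on polynomials by
\[
(\Delta f)(y)\coloneqq f(y+\tfrac12)-f(y-\tfrac12),\qquad (Kf)(y)\coloneqq\frac1r\sum_{c\in I_r}f(y+c).
\]
They commute, and property iii) becomes
\begin{equation}\label{eq:comm}
\big[\cE_k(f),\tfrac1r\alpha_{-r}\big]=\cE_{k-r}(K\Delta f)+\delta_{k,r}\,(Kf)(0).
\end{equation}
By Taylor's formula and $\sum_{c\in I_r}c^2=(r^3-r)/12$, the operator $\Delta=\partial_y+\cdots$ is an odd series in $\partial_y$, and $K=1+\frac{r^2-1}{24}\partial_y^2+\cdots$ is an even one. Hence $K=1+\frac{r^2-1}{24}\Delta^2+\cdots$ is a series in $\Delta^2$, and the binomial theorem gives
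\begin{equation}\label{eq:K}
K^N=\sum_{j\geq0}\kappa_j(N)\Delta^{2j},\qquad \kappa_j(N)=\frac1{j!}\Big(\frac{r^2-1}{24}N\Big)^j+(\text{terms of degree}<j).
\end{equation}
Here the $\kappa_j$ are polynomials, and $\kappa_j(0)=0$ for $j>0$.

\subsection{Factorial powers}
For integers $m$ and $k\geq0$, put
\[
(m)_k\coloneqq m(m-\eps)\cdots(m-(k-1)\eps),\qquad (m)_{-k}\coloneqq\frac1{(m+\eps)\cdots(m+k\eps)}.
\]
We use the second symbol only for $k<|m|$, when it is finite and non-zero. The rule $(m)_{k+1}=(m)_k\,(m-k\eps)$ holds for indices of either sign. We also put
\[
G(y)\coloneqq(1+\eps uy)^{\eps},\qquad F_m(y)\coloneqq\prod_{c\in I_m}G(y+c),\qquad F_{-m}\coloneqq 1/F_m\qquad(m\geq0).
\]

\begin{lemma}\label{lem:F}
The coefficient of each power of $u$ in $(K^NF_m)(y)$ is a polynomial in $N\geq0$, $m\in\Z$, and $y$. For all $m\in\Z$ and $k\geq0$,
\begin{equation}\label{eq:diff}
\Delta^kF_m=u^k\,(m)_k\,F_{m-k\eps}.
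\end{equation}
\end{lemma}

\begin{proof}
Choose $\psi\in u\,\Q[y][[u]]$ with $\Delta\psi=\log G$. By telescoping,
\[
F_m(y)=\exp\big(\psi(y+\tfrac m2)-\psi(y-\tfrac m2)\big)\qquad\text{for all }m\in\Z.
\]
Together with equation~\eqref{eq:K}, this proves the first claim. For $m\geq1$, a comparison of factors shows that
\[
F_m(y\pm\tfrac12)=\big(1+\eps uy\pm\tfrac12um\big)F_{m-\eps}(y).
\]
Thus $\Delta F_m=umF_{m-\eps}$ for $m\geq1$, and by polynomiality for all $m\in\Z$. Iterating gives equation~\eqref{eq:diff}.
\end{proof}

\section{\texorpdfstring{$\cA$}{A}-operators with an arbitrary integer index}\label{sec:A}

\subsection{The generating series}
Let $\rho_N=(1\cdots r)(r+1\cdots2r)\cdots$ be the standard product of $N$ disjoint $r$-cycles in $\mathfrak S_{rN}$. Permutations are composed from right to left.

\begin{definition}
A \emph{factorization} is a sequence of transpositions $\tau_1,\dots,\tau_b\in\mathfrak S_{rN}$ whose larger entries increase weakly (if $\eps=-1$) or strictly (if $\eps=1$). Its \emph{product} is $\sigma=\rho_N\tau_1\cdots\tau_b$. It is \emph{transitive} if $\rho_N,\tau_1,\dots,\tau_b$ generate a transitive group.

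If $\mu_1+\dots+\mu_n=rN$, the \emph{Hurwitz number} $h_{g;\vec\mu}$ is $1/(r^NN!)$ times the number of transitive factorizations of length
\[
b=2g-2+n+N,
\]
equipped with a numbering of the cycles of $\sigma$ in which the $i$-th cycle has length $\mu_i$. If $r$ does not divide $\mu_1+\dots+\mu_n$, we set $h_{g;\vec\mu}=0$.
\end{definition}

So $h_{g;\vec\mu}$ stands for $h^{\circ,r,\leq}_{g;\vec\mu}$ or $h^{\circ,r,<}_{g;\vec\mu}$, according to $\eps$. Let $\cD$ be the operator that multiplies $s_\lambda$ by the product of $G(c)$ over the contents $c$ of the boxes of $\lambda$, and put
\[
U\coloneqq\cD\,e^{\alpha_{-r}/r},\qquad Z\coloneqq U1.
\]
The following formula is well known.

\begin{lemma}\label{lem:Z}
With $b$ as above, $h_{g;\vec\mu}=[u^b]\,\partial_{\mu_1}\cdots\partial_{\mu_n}\log Z\,\big|_{p=0}$.
\end{lemma}

\begin{proof}
The sum of $u^b\tau_1\cdots\tau_b$ over all factorizations in $\mathfrak S_{rN}$ is $\prod_kG(J_k)$, where $J_k=\sum_{i<k}(i\;k)$. By Jucys' theorem~\cite{Jucys}, a symmetric polynomial in the $J_k$ acts in the irreducible representation $\lambda$ by its value at the contents of $\lambda$. Let $p_\sigma$ be the monomial recording the cycle type of $\sigma$. Frobenius' formula $p_\sigma=\sum_\lambda\chi^\lambda(\sigma)s_\lambda$ now shows that the sum of $u^bp_\sigma$ over these factorizations is $\cD p_r^N$. Hence $Z=\sum_N\cD p_r^N/(r^NN!)$ counts all factorizations.

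The orbits of a factorization are unions of cycles of $\rho_N$, and monotone sequences on disjoint sets have exactly one monotone interleaving. By the exponential formula, $\log Z$ counts the transitive factorizations.
\end{proof}

\begin{remark}
After transposition, $\partial_{\mu_1}\cdots\partial_{\mu_n}Z|_{p=0}$ is the vacuum expectation of $e^{\alpha_r/r}\cD\prod_i(\alpha_{-\mu_i}/\mu_i)$. This is the definition of the disconnected numbers in~\cite[section~4.1]{KLS}, so the normalizations agree.
\end{remark}

\subsection{The conjugation}
For $\mu\in\Z$, define $\cA_\mu\coloneqq U^{-1}\alpha_\mu U$, so that $\alpha_\mu Z=U\cA_\mu1$.

\begin{proposition}\label{prop:A}
For every integer $\mu$,
\[
\cA_\mu=c_\mu+\sum_{N\geq0}u^N\frac{(\mu)_N}{N!}\,\cE_{\mu-rN}\big(K^NF_{\mu-N\eps}\big),
\]
where the scalar $c_\mu$ is zero unless $\mu=rN>0$, in which case
\[
c_{\mu}=u^{N-1}\frac{(\mu)_{N-1}}{N!}\big(K^NF_{\mu-(N-1)\eps}\big)(0).
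\]
\end{proposition}

\begin{proof}
Property ii) gives $\cD^{-1}\alpha_\mu\cD=\cE_\mu(F_\mu)$. Therefore $\cA_\mu$ is the sum over $N\geq0$ of the $N$-fold commutators $[\cdots[\cE_\mu(F_\mu),\frac1r\alpha_{-r}],\dots,\frac1r\alpha_{-r}]$, divided by $N!$. By equation~\eqref{eq:comm}, such a commutator equals $\cE_{\mu-rN}(K^N\Delta^NF_\mu)$, plus the scalar $(K^N\Delta^{N-1}F_\mu)(0)$ if $\mu=rN>0$. It remains to apply equation~\eqref{eq:diff}.
\end{proof}

\section{Quasi-polynomiality results}\label{sec:poly}

For $\mu\geq1$, put
\[
B(\mu)\coloneqq\frac{(\mu)_{[\mu]+1}}{\mu\,[\mu]!}=
\begin{cases}
\binom{\mu+[\mu]}{\mu}&\text{if }\eps=-1,\\[4pt]
\binom{\mu-1}{[\mu]}&\text{if }\eps=1.
\end{cases}
\]
If $r=\eps=1$, then $B=0$, and $h_{g;\vec\mu}=0$ for $2g-2+n\geq0$, since a strictly monotone sequence in $\mathfrak S_N$ has fewer than $N$ terms. Quasi-polynomiality then reads $0=0$, and we exclude this case from now on. In all other cases $B(\mu)>0$, and we define
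\[
P_g(\vec\mu)\coloneqq\frac{h_{g;\vec\mu}}{B(\mu_1)\cdots B(\mu_n)}.
\]
This is a non-negative symmetric function of $n$ positive integers, which vanishes unless $r$ divides their sum. By a \emph{class} we mean the set of all $\vec\mu\in\Z_{>0}^n$ with prescribed remainders $\langle\mu_i\rangle$ whose sum is divisible by $r$.

\begin{theorem}[Quasi-polynomiality, {\cite[theorem~5.2]{KLS}}]\label{thm:main}
Let $2g-2+n>0$. In both the monotone and the strictly monotone case, the restriction of $P_g(\mu_1,\dots,\mu_n)$ to each class is a polynomial of degree exactly $3g-3+n$.
\end{theorem}

\begin{remark}
The range stated in~\cite[theorem~5.2]{KLS} also includes $(g,n)=(0,2)$. There the degree $-1$ must be understood as that of a rational function, and we prove this version in appendix~\ref{sec:unstable}.
\end{remark}

\subsection{The case of one part}

\begin{proposition}\label{prop:one}
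Theorem~\ref{thm:main} holds for $n=1$. Moreover, $P_0(rN)>0$ for $N\geq1$.
\end{proposition}

\begin{proof}
Let $\mu=rN$. We use the variable $M=\mu-(N-1)\eps=(r-\eps)N+\eps$, which is a non-constant affine function of $\mu$. Setting $p=0$ in $\alpha_\mu Z=U\cA_\mu1$ gives $\mu h_{g;\mu}=[u^{2g-1+N}]c_\mu$. Since $\mu B(\mu)=M(M-\eps)\,(\mu)_{N-1}/N!$, we get
\[
P_g(\mu)=\frac{R(M)}{M(M-\eps)},\qquad R(M)\coloneqq[u^{2g}](K^NF_M)(0).
\]
For $g=0$ we have $R=1$, so $P_0(\mu)>0$. Let $g\geq1$. By equations~\eqref{eq:K} and~\eqref{eq:diff}, $R$ is the polynomial
\[
R(M)=\sum_{i+j=g}\kappa_j\Big(\frac{M-\eps}{r-\eps}\Big)\,(M)_{2j}\,[u^{2i}]F_{M-2j\eps}(0).
\]
It vanishes at $M=0$ and at $M=\eps$: for $j>0$ we have $(0)_{2j}=\kappa_j(0)=0$, and for $j=0$ we use $F_0(0)=F_\eps(0)=1$. So $P_g$ is a polynomial.

The series $\log F_M(0)=\sum_{c\in I_M}\log G(c)$ is even in $u$. The coefficient of $u^2$ is $-\eps(M^3-M)/24$, and for $i\geq2$ that of $u^{2i}$ has degree $2i+1<3i$. Hence $[u^{2i}]F_M(0)$ has leading term $(-\eps M^3/24)^i/i!$, and $R$ has leading term
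\[
\frac{M^{3g}}{24^g\,g!}\Big(\frac{r^2-1}{r-\eps}-\eps\Big)^g=\frac{r^gM^{3g}}{24^g\,g!}.
\]
Thus $P_g$ has degree $3g-2$.
\end{proof}

\subsection{Polynomiality in one variable}

\begin{proposition}\label{prop:sep}
Let $n\geq2$ and $2g-2+n>0$. On each class, and for fixed $\mu_2,\dots,\mu_n$, the function $P_g(\vec\mu)$ is a polynomial in $\mu_1$.
\end{proposition}

\begin{proof}
Let $\eta$ be the prescribed remainder of $\mu_1$, and define $T\geq1$ by $\mu_2+\dots+\mu_n=rT-\eta$. For an integer $\nu\geq-T$, put $\mu=r\nu+\eta$ and
\[
H(\nu)\coloneqq[u^{2g-2+n+\nu+T}]\;\partial_{\mu_2}\cdots\partial_{\mu_n}\frac{\alpha_\mu Z}{Z}\,\bigg|_{p=0}.
\]
If $\mu>0$, then $\alpha_\mu Z/Z=\mu\,\partial_\mu\log Z$, so $H(\nu)=\mu\,h_{g;\mu,\mu_2,\dots,\mu_n}$. If $\mu<0$, then $\alpha_\mu Z/Z=p_{-\mu}$ does not involve $u$, whereas the exponent $2g-2+n+\nu+T$ is positive. Therefore
\begin{equation}\label{eq:zeros}
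H(-1)=\dots=H(-T)=0.
\end{equation}

Now insert proposition~\ref{prop:A} into $\alpha_\mu Z/Z=Z^{-1}U\cA_\mu1$, writing $N=\nu+t$. The scalar $c_\mu$ is killed by $\partial_{\mu_2}$. The vector $\cE_{\eta-rt}(f)1$ is zero for $t\leq0$. For $t\geq1$ it is a linear combination of fixed vectors of degree $rt-\eta$, with the coefficients $f(c)$, $c\in I_{rt-\eta}$. Neither $U$ nor the multiplication by $Z^{-1}$ lowers the degree, so only $t\leq T$ contributes. For $f=K^{\nu+t}F_{\mu-(\nu+t)\eps}$, lemma~\ref{lem:F} shows that $f(c)\in\Q[\nu][[u]]$. Finally, once the factor $u^{\nu+t}$ is removed, the power of $u$ to be extracted does not depend on $\nu$. Hence there are polynomials $Q_1,\dots,Q_T$ such that
\[
H(\nu)=\sum_{t=1}^T\frac{(\mu)_{\nu+t}}{(\nu+t)!}\,Q_t(\nu)\qquad\text{for all }\nu\geq-T,
\]
where the terms with $\nu+t<0$ are omitted.

For $\nu<0$ we have $|\nu+1|<|\mu|$, so $(\mu)_{\nu+1}$ is finite and non-zero. For all $\nu\geq-T$ we can thus write
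\[
H(\nu)=\frac{(\mu)_{\nu+1}}{(\nu+T)!}\,S(\nu),\qquad
S(\nu)\coloneqq\sum_{t=1}^T\big(\mu-(\nu+1)\eps\big)_{t-1}\,Q_t(\nu)\prod_{i=t+1}^T(\nu+i),
\]
since the last product vanishes for the omitted terms. By equation~\eqref{eq:zeros}, the polynomial $S$ equals $(\nu+1)\cdots(\nu+T)$ times a polynomial $\tilde S$. For $\mu>0$ this says that $H(\nu)=\mu B(\mu)\tilde S(\nu)$, as required.
\end{proof}

\subsection{Two inequalities}
For $n\geq2$ we write
\[
\vec\mu=(\mu_1,\mu_2,\mu'),\qquad \ell=\mu_1+\mu_2,\qquad d=\mu_1+\dots+\mu_n,
\]
where $\mu'=(\mu_3,\dots,\mu_n)$ may be empty.

\begin{lemma}\label{lem:ineq}
For every $g\geq0$ we have
\begin{align*}
(d+r)\,h_{g+1;\,\ell+r,\mu'}&\geq\sum_{\mu_1+\mu_2=\ell}\mu_1\mu_2\,h_{g;\,\mu_1,\mu_2,\mu'},\\
d\,h_{g;\,\mu_1,\mu_2,\mu'}&\geq(\ell-r)\,h_{g;\,\ell-r,\mu'}\qquad\text{if }\mu_1,\mu_2\geq r.
\end{align*}
\end{lemma}

\begin{proof}
Take a transitive factorization in $\mathfrak S_{rN}$ with product $\sigma$, and points $a,a'\leq rN$. Replace $\rho_N$ by $\rho_{N+1}$ and append the transpositions
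\[
(a\;\;rN+1),\qquad(a'\;\;rN+r).
\]
The result is a transitive factorization in $\mathfrak S_{r(N+1)}$; recall that $r\geq2$ in the strictly monotone case. It determines $a$, $a'$, and the original factorization. The quantity $2g-2+n=b-N$ increases by one, and the normalizing factor $r^NN!$ is multiplied by $r(N+1)$. The first new transposition inserts the $r$ new points consecutively into the cycle of $\sigma$ through $a$. The second one either joins this enlarged cycle to another cycle or cuts it in two.

For the first inequality, start from the type $(\mu_1,\mu_2,\mu')$, and choose $a$ in the first cycle and $a'$ in the second. Each of these $\mu_1\mu_2$ choices gives the type $(\ell+r,\mu')$ in genus $g+1$.

For the second, start from the type $(\ell-r,\mu')$ and choose $a$ in the first cycle, in one of $\ell-r$ ways. The enlarged cycle has length $\ell$. Let $a'$ be the point that comes $\mu_1$ steps after $rN+r$ on it. Since $\mu_1,\mu_2\geq r$, this is not a new point, and we obtain the type $(\mu_1,\mu_2,\mu')$ in genus $g$.

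In both constructions the untouched cycles keep their order, so the original numbering of the cycles can be recovered as well.
\end{proof}

We write $X\lesssim Y$ if $X$ is at most a positive constant times $Y$, with the constant independent of $\vec\mu$ and of the scale $L$ used below. By Stirling's formula, there is a $C>0$ such that $C^\mu\mu^{-1/2}\lesssim B(\mu)\lesssim C^\mu\mu^{-1/2}$ for all $\mu\geq1$. The powers of $C$ cancel in lemma~\ref{lem:ineq} up to a constant, and we obtain
\begin{align}
\sum_{\mu_1+\mu_2=\ell}w(\vec\mu)\,P_g(\vec\mu)&\lesssim P_{g+1}(\ell+r,\mu'),\label{eq:join}\\
w(\vec\mu)\,P_g(\ell-r,\mu')&\lesssim P_g(\vec\mu)\qquad\text{if }\mu_1,\mu_2\geq r,\label{eq:cut}
\end{align}
where $w(\vec\mu)\coloneqq\sqrt{\mu_1\mu_2\ell}\,/\,d$ is homogeneous of degree $1/2$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We use induction on $n$, for all $g$ at once. The case $n=1$ is proposition~\ref{prop:one}. Let $n\geq2$, fix a class, and put $D=3g-3+n$. By the induction hypothesis, the right hand side of~\eqref{eq:join} is $\lesssim d^{D+2}$.

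\emph{Polynomiality.} All terms in~\eqref{eq:join} are non-negative and $w\geq1/d$, so $P_g(\vec\mu)\lesssim d^{D+3}$. Hence the polynomials of proposition~\ref{prop:sep} have degree at most $D+3$, whatever the values of $\mu_2,\dots,\mu_n$. By symmetry the same is true for each variable. Lagrange interpolation at $D+4$ fixed nodes in each variable in turn shows that $P_g$ is a polynomial on the class. Let $D'$ be its degree.

To estimate $D'$, we use the following remark. If $\Pi$ is a non-zero polynomial in $n$ variables, there is a closed cube $\Omega\subset\mathbb R_{>0}^n$ of positive size on which its top homogeneous part has no zeros. For large $L$, the cube $L\Omega$ contains points of the class, and on it we have
\[
|\Pi|\gtrsim L^{\deg\Pi},\qquad w\gtrsim L^{1/2},\qquad d\lesssim L.
\]

\emph{Lower bound.} Suppose $(g,n)\neq(0,3)$. By induction, $P_g(\mu_1+\mu_2-r,\mu')$ is given on the class by a polynomial $\Pi$ of degree $D-1$. On the corresponding cubes, inequality~\eqref{eq:cut} gives $P_g(\vec\mu)\gtrsim L^{D-1/2}$. So $P_g\neq0$ on the class, and $D'\geq D-\frac12$. If $(g,n)=(0,3)$, then $D=0$, and we only need $P_g\neq0$. This follows from $P_0(rN)>0$ by applying~\eqref{eq:cut} twice.

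\emph{Upper bound.} Now take $\Pi=P_g$. Start at a point of the class nearest to the centre of $L\Omega$, and move in steps of $(r,-r,0,\dots,0)$. This gives $\gtrsim L$ points of the class in $L\Omega$ with the same $\ell$ and $\mu'$. Keeping only these terms in~\eqref{eq:join}, we find
\[
L\cdot L^{1/2}\cdot L^{D'}\lesssim L^{D+2},
\]
so $D'\leq D+\frac12$.

Since $D'$ is an integer, $D'=D$.
\end{proof}

\subsection{The usual orbifold Hurwitz numbers}
The numbers $h^{\circ,r}_{g;\vec\mu}$ are defined by dropping the monotonicity condition and giving a factorization of length $b$ the weight $1/b!$. The same argument recovers their quasi-polynomiality, cf.~\cite{JPT,DLPS} and~\cite[section~5.1]{KLS}.

\begin{theorem}
Theorem~\ref{thm:main} holds for the usual orbifold Hurwitz numbers, for every $r\geq1$, with $B(\mu)=\mu^{[\mu]}/[\mu]!$.
\end{theorem}

\begin{proof}
Put $\eps=0$ and $G(y)=e^{uy}$, so that $(m)_k=m^k$ and $F_m=e^{umy}$. Lemma~\ref{lem:Z} still holds, since the weights $1/b!$ account for the interleavings. With $\cS(z)=\sinh(z/2)/(z/2)$, we have
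\[
\Delta F_\mu=u\mu\,\cS(u\mu)F_\mu,\qquad KF_\mu=\frac{\cS(ru\mu)}{\cS(u\mu)}F_\mu.
\]
So proposition~\ref{prop:A} holds with $\cS(ru\mu)^Ne^{u\mu y}\in\Q[\mu,N,y][[u]]$ in place of $K^NF_{\mu-N\eps}$, and with $c_\mu=(u\mu)^{N-1}\cS(ru\mu)^N/(N!\,\cS(u\mu))$ for $\mu=rN>0$. The proof of proposition~\ref{prop:sep} is unchanged. Proposition~\ref{prop:one} follows from
\[
P_g(\mu)=\mu^{2g-2}\,[z^{2g}]\,\frac{\cS(rz)^{\mu/r}}{\cS(z)},
\]
which has leading term $r^g\mu^{3g-2}/(24^gg!)$.

In lemma~\ref{lem:ineq}, move the two new transpositions to any two of the $b+2$ positions, keeping their order and conjugating each by the old transpositions it passes. This preserves the product and transitivity. It can be undone, because no other transposition moves a new point. As $\binom{b+2}2/(b+2)!=1/(2\cdot b!)$, both inequalities hold with an extra factor $2$ on the left. Stirling's formula gives~\eqref{eq:join} and~\eqref{eq:cut} as before, and the same induction applies.
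\end{proof}

\appendix

\section{The unstable case \texorpdfstring{$(g,n)=(0,2)$}{(g,n)=(0,2)}}\label{sec:unstable}

\begin{proposition}
On each class, $P_0(\mu_1,\mu_2)$ is a positive constant divided by $\mu_1+\mu_2$.
\end{proposition}

\begin{proof}
In the proof of proposition~\ref{prop:sep}, the exponent of $u$ is now $\nu+T$. So $H$, and with it $S$, still vanishes at the integers $-T<\nu<0$, and only the factor $\nu+T=(\mu_1+\mu_2)/r$ may fail to cancel. Thus $\Pi=(\mu_1+\mu_2)P_0(\mu_1,\mu_2)$ is a polynomial in each variable separately.

By proposition~\ref{prop:one}, the right hand side of~\eqref{eq:join} is $\lesssim d$. Hence $\Pi\lesssim d^3$, and $\Pi$ is a polynomial by interpolation. By~\eqref{eq:cut}, it is positive for $\mu_1,\mu_2\geq r$. The upper bound in the proof of theorem~\ref{thm:main} now reads $L\cdot L^{1/2}\cdot L^{\deg\Pi-1}\lesssim L$, so $\Pi$ is constant.
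\end{proof}

\end{document}
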